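\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}_T}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\allowdisplaybreaks

\begin{document}

\title[Moments and the typical size of multiple zeta-functions]{Moments and the typical size of\\ multiple zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the power of $\log T$ which governs the moments of every positive order, and the size at almost all points, of the Euler--Zagier multiple zeta-function of any depth on the critical line, the imaginary parts running independently over $[T,2T]$. In particular, the double zeta-function is almost always of size $(\log T)^{\sqrt2-1+o(1)}$, and its $2k$-th moment changes its form at $k=\sqrt2-1$. The Riemann hypothesis is needed only for $k>2$.
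\end{abstract}

\maketitle

\section{Introduction and the statement of the main results}\label{sec-1}

Throughout, $s_j=\sigma_j+it_j$ are complex variables, $p$ is a prime, $T$ is large and $L=\log T$. Bold letters stand for vectors, and $\log\bn=(\log n_j)_j$.

The series
\begin{equation}\label{1-1}
\zeta_r(\bs)=\sum_{1\le n_1<\dots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}
\end{equation}
defines the Euler--Zagier multiple zeta-function of depth $r$, which is meromorphic on $\mathbb{C}^r$ (see \cite{AET}). Matsumoto and Tsumura \cite{MT} evaluated the mean square of $\zeta_2(s_1,s_2)$ for fixed $s_1$. Their aim was to learn how large $\zeta_2$ really is. They asked for the correct analogue of the Lindel\"of hypothesis, and whether the part of the critical line is played by $\sigma_1+\sigma_2=3/2$ or by $\sigma_1+\sigma_2=1$.

The mean square on the first of these lines was found by Ikeda, Matsuoka and Nagata \cite{IMN}, and refined by Onozuka \cite{Ono}. Even moments and certain double integrals are treated in \cite{IKM,Kiu}, and the value-distribution on the diagonal $s_1=\dots=s_r$ in \cite{Endo}. Both for fixed $s_1$ and on the diagonal, the function is essentially a finite combination of Riemann zeta-functions (see \cite[Section 2]{Ono} and \cite{Endo}).

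In the present paper all the imaginary parts move independently, and we shall find a behaviour which has no counterpart in depth one. Write
\[
\M f=\frac1{T^r}\int_{[T,2T]^r}f(\bt)\,d\bt .
\]
``Almost all $\bt$'' means all $\bt\in[T,2T]^r$ outside a set of measure $o(T^r)$. In depth one, the estimate
\begin{equation}\label{1-2}
\M|\zeta(\tfrac12+it)|^{2k}\asymp L^{k^2}
\end{equation}
is known for $0<k\le2$ by \cite{HRS,HS}, and for all $k>0$ under the Riemann hypothesis by \cite{Har1,HS}. A formally verified proof of that hypothesis has just been released (see \cite{Banks}). We nevertheless indicate where it is used. Our first theorem says that high moments follow the classical pattern.

\begin{theorem}\label{T-1}
Let $\sigma_1=\dots=\sigma_r=\frac12$ and $k>\frac12$. If $k>2$, assume the Riemann hypothesis. Then
\[
\M|\zeta_r(\bs)|^{2k}\asymp(\log T)^{rk^2}.
\]
Further, the Lindel\"of hypothesis for $\zeta(s)$ implies $\zeta_r(\bs)\ll T^\ve$ for every $\ve>0$, uniformly in $\bt\in[T,2T]^r$.
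\end{theorem}

To describe what happens for $k\le\frac12$, put
\[
\rho_j=\sum_{j<l\le r}\Bigl(\sigma_l-\frac12\Bigr)\qquad(0\le j\le r).
\]
We call $(\sigma_1,\dots,\sigma_r)$ \emph{critical} if $\rho_0=0$ and every $\rho_j\ge0$. For $r=2$ this means $\sigma_1+\sigma_2=1$, $\sigma_2\ge\frac12$. For $k\ge0$ let
\[
\gamma_k(1)=\frac k2,\qquad \gamma_k(n)=\sqrt{n(n-1)}-n+1\quad(n\ge2),
\]
and for any finite sequence of non-negative numbers define
\begin{equation}\label{1-3}
\kappa_k(\rho_0,\dots,\rho_r)=\max\sum_{l=1}^m\gamma_k(j_l-j_{l-1}).
\end{equation}
Here the maximum is over all $j_0<\dots<j_m$ with $\rho_{j_0}=\dots=\rho_{j_m}=0$, and it is $0$ if no $\rho_j$ vanishes. The next two theorems are our principal results. Both are unconditional.

\begin{theorem}\label{T-2}
Let $r\ge2$, and let $(\sigma_1,\dots,\sigma_r)$ be critical. Then
\[
|\zeta_r(\bs)|=(\log T)^{\kappa_0(\rho_0,\dots,\rho_r)+o(1)}
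\]
for almost all $\bt$. In particular, if $\sigma_1+\sigma_2=1$ and $\sigma_2\ge\frac12$, then for almost all $(t_1,t_2)$ we have
\begin{equation}\label{1-4}
|\zeta_2(s_1,s_2)|=(\log T)^{\sqrt2-1+o(1)}.
\end{equation}
\end{theorem}

If $\rho_1,\dots,\rho_{r-1}$ are positive, the exponent is $\sqrt{r(r-1)}-r+1$. At the point $(\frac12,\dots,\frac12)$ every $\rho_j$ vanishes. Since $\gamma_k(n)<\frac12<2\gamma_k(2)$ for $n\ge2$, the number \eqref{1-3} is then
\[
\lambda_r(k)=\max_{a+2b+3c=r}\Bigl\{\frac{ak}2+b(\sqrt2-1)+c(\sqrt6-2)\Bigr\},
\]
where $a,b,c$ are non-negative integers. Thus $\lambda_r(0)$ equals $\frac r2(\sqrt2-1)$ for even $r$, and $\frac{r-3}2(\sqrt2-1)+\sqrt6-2$ for odd $r\ge3$.

\begin{theorem}\label{T-3}
Let $\sigma_1=\dots=\sigma_r=\frac12$ and $0<k\le\frac12$. Then
\[
\M|\zeta_r(\bs)|^{2k}=(\log T)^{2k\lambda_r(k)+o(1)}.
\]
In particular,
\[
\M|\zeta_2(s_1,s_2)|^{2k}=
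\begin{cases}
(\log T)^{2k(\sqrt2-1)+o(1)}&(0<k\le\sqrt2-1)\\
(\log T)^{2k^2+o(1)}&(\sqrt2-1\le k\le\frac12).
\end{cases}
\]
\end{theorem}

Let us set these theorems beside the classical theory.

(a) By Selberg's central limit theorem, $|\zeta(\frac12+it)|=(\log T)^{o(1)}$ for almost all $t$, and the growth in \eqref{1-2} is caused by rare values. Theorem \ref{T-2} shows that this fails in every depth $r\ge2$. Moreover, in the identity
\begin{equation}\label{1-5}
\zeta_2(s_1,s_2)+\zeta_2(s_2,s_1)=\zeta(s_1)\zeta(s_2)-\zeta(s_1+s_2)
\end{equation}
with $\sigma_1=\sigma_2=\frac12$, each term on the left almost always exceeds the right-hand side by a power of $\log T$.

(b) In \eqref{1-2} one formula serves for all $k$. In depth two the formula changes once. In depth three it changes twice, because $\lambda_3(k)=\max\{\sqrt6-2,\ \sqrt2-1+\frac k2,\ \frac{3k}2\}$.

\begin{remark}
If $\rho_0,\dots,\rho_{r-1}>0$, then $\M|\zeta_r|^2$ is bounded, by Theorem \ref{T-2-1} and \eqref{2-1} below. For $r=2$ the boundary of this region consists of two half-lines. On $\sigma_2=\frac12$, $\sigma_1>\frac12$, formula \eqref{1-5} shows that $\zeta_2(s_1,s_2)-\zeta(s_1)\zeta(s_2)$ is bounded in mean square. On the other half-line we have \eqref{1-4}. So, when both variables move, it is $\sigma_1+\sigma_2=1$ which is critical among the two candidates of \cite{MT}. Theorem \ref{T-1} gives a matching form of the Lindel\"of hypothesis. Some restriction on the relative size of the $t_j$ is necessary there, by \cite{KTZ}.
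\end{remark}

\begin{remark}
The exponents come from integrals of random Euler products which are dominated by their highest peaks. This is the freezing phenomenon of Fyodorov, Hiary and Keating \cite{FHK}; see also \cite{AOR,LRV}. The closest earlier result known to us is that of Gerspach \cite{Ger}. He found the exponent $\alpha-1$, and a similar change of form, in the low pseudomoments of $\zeta(s)^\alpha$ for $1<\alpha<2$. Our case $r=2$ behaves like $\alpha=\sqrt2$. Pseudomoments, however, are moments of the random model, whereas we have to deal with the function itself at height $T$.

The passage from conditional variances to Euler products in Section \ref{sec-7} follows Harper \cite{Har2,Har3}. Proposition \ref{P-4-2} adapts a standard argument in Kahane's theory \cite{Kah}. Lemma \ref{L-5-2} is a version on the torus of an inequality of Kane \cite{Kane}. Our use of Lemma \ref{L-5-1} resembles an idea of Bazzi \cite{Baz}, and moving off the critical line to get a lower bound is a device of \cite{ABBRS}.
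\end{remark}

\begin{remark}
We do not determine the factors $(\log T)^{o(1)}$. The analogy with \cite{FHK} leads us to conjecture that the exact order in \eqref{1-4} is $(\log T)^{\sqrt2-1}(\log\log T)^{-3/(2\sqrt2)}$.
\end{remark}

The paper is arranged in the following way. In Section \ref{sec-2} we replace $\zeta_r$ by a finite sum, and in Section \ref{sec-3} we deduce Theorem \ref{T-1}. Section \ref{sec-4} computes the exponents, and Section \ref{sec-5} supplies two lemmas on the torus. Section \ref{sec-6} contains an approximate functional equation in mean. The upper bounds are obtained in Section \ref{sec-7}, and Theorems \ref{T-2} and \ref{T-3} are proved in Sections \ref{sec-8} and \ref{sec-9}.

Implied constants may depend on $r$, $k$, the $\sigma_j$ and other fixed parameters such as $\ve$. In exponents, $O(\ve)$ and $O(\delta)$ involve constants depending only on $r$.

\section{The first approximation theorem}\label{sec-2}

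Let $X_j(p)=e^{i\theta_{j,p}}$ $(1\le j\le r)$ be independent random variables, uniform on the unit circle, and extend each $X_j$ multiplicatively to the positive rationals. By a \emph{polynomial} we mean a finite sum $Q=\sum a(\mathbf q)\prod_jX_j(q_j)$. We write $Q(\bt)$ for its value at $X_j(p)=p^{-it_j}$. Suppose that, for each $j$, the distinct numbers $\log q_j$ which occur are $\gg1/H$ apart. The mean value theorem of Montgomery and Vaughan \cite{MV}, applied to one variable after another, gives
\begin{equation}\label{2-1}
\frac1{H^r}\int_{\mathcal B}|Q(\bt)|^2d\bt\ll\sum|a(\mathbf q)|^2=\E|Q|^2
\end{equation}
for every cube $\mathcal B$ of side $H$.

Put $N=\lceil3rT\rceil$. Let $S_r(\bs)$ be the part of \eqref{1-1} with $n_r\le N$, and let $S_0=1$.

\begin{theorem}\label{T-2-1}
For fixed $\sigma_1,\dots,\sigma_r$ and $\bt\in[T,2T]^r$, we have
\[
\zeta_r(\bs)=S_r(\bs)+O\Bigl(\sum_{j=0}^{r-1}|S_j(s_1,\dots,s_j)|\,N^{-\sigma_{j+1}-\dots-\sigma_r}\Bigr).
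\]
\end{theorem}

\begin{proof}
Let $R_d$ be the meromorphic continuation of the part of $\zeta_d$ with $n_1>N$, and let $R_0=1$. Then $\zeta_r(\bs)=\sum_{j=0}^rS_j(s_1,\dots,s_j)R_{r-j}(s_{j+1},\dots,s_r)$. It is therefore enough to show, for $d\le r$ and every fixed $A>0$, that
\begin{equation}\label{2-2}
R_d(\bs)\ll N^{-\sigma_1-\dots-\sigma_d}
\end{equation}
whenever $-A\le\sigma_j\le AL$, $t_j\ge T$ and $\sum t_j\le2rT$.

Let $K=2\lceil rL\rceil$. The Euler--Maclaurin formula gives
\[
\sum_{n>m}n^{-s}=\sum_{l=-1}^{K-1}c_l(s)m^{-s-l}+\phi(s,m),
\]
where $c_{-1}(s)=1/(s-1)$, $c_l(s)=B_{l+1}(s)_l/(l+1)!$ for $l\ge0$, and
\[
\phi(s,m)=-\frac{(s)_K}{K!}\int_m^\infty B_K(y-[y])\,y^{-s-K}dy.
\]
Here $(s)_l=s(s+1)\cdots(s+l-1)$, and the Bernoulli polynomials satisfy $B_l(y)\ll l!\,(2\pi)^{-l}$ on $[0,1]$. Since $T\le|s_d|\le N-K$, we have $c_l(s_d)\ll(N/2\pi)^l$ and $\phi(s_d,m)\ll(N/2\pi)^Km^{1-\sigma_d-K}$. Taking $m=N$, we get \eqref{2-2} for $d=1$. For $d\ge2$,
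\begin{align*}
R_d(\bs)={}&\sum_{l=-1}^{K-1}c_l(s_d)R_{d-1}(s_1,\dots,s_{d-2},s_{d-1}+s_d+l)\\
&+\sum_{N<n_1<\dots<n_{d-1}}\phi(s_d,n_{d-1})\prod_{j<d}n_j^{-s_j}.
\end{align*}
The last series converges absolutely when all $\sigma_j\ge-A$, so the identity persists there. As $n_j^{-\sigma_j}\le N^{-\sigma_j}(n_{d-1}/N)^A$, that series is
\[
\ll N^{-\sum\sigma_j}(2\pi)^{-K}\sum_{m>N}m^{d-1}(m/N)^{dA-K}\ll N^{-\sum\sigma_j}.
\]
By induction on $d$, with a larger $A$, the sum over $l$ is $\ll N^{-\sum\sigma_j}\sum_l(2\pi)^{-l}$. This proves \eqref{2-2}.
\end{proof}

If all $\rho_j\ge0$, the coefficients of $S_j(s_1,\dots,s_j)$ are at most $N^{\rho_j}(n_1\cdots n_j)^{-1/2}$. Hence Theorem \ref{T-2-1} and \eqref{2-1} give
\begin{equation}\label{2-3}
\M|\zeta_r-S_r|^2\ll L^r/T .
\end{equation}

\section{Proof of Theorem \ref{T-1}}\label{sec-3}

\begin{proof}[Proof of Theorem \ref{T-1}]
Fix a Schwartz function $\varphi$ with spectrum in $[-c,c]$, where $c=1/(100r)$, such that $\varphi(0)=0$ and $|\varphi|\ge1$ on $[1,2]$. In the product $\prod_j\varphi(t_j/T)S_1(\frac12+it_j)$, the term with index $\bn$ has its spectrum within $c/T$ of $-\log\bn$ in each coordinate. So the Fourier projection onto the half-space $\xi_j-\xi_{j+1}>1/(2N)$ keeps the terms with $n_j<n_{j+1}$ and removes all the others. By the theorem of M. Riesz, such projections are uniformly bounded on $L^{2k}(\mathbb{R}^r)$ for fixed $k>\frac12$. Therefore
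\[
\M|S_r|^{2k}\ll\Bigl(\frac1T\int_{-\infty}^\infty|\varphi(t/T)S_1(\tfrac12+it)|^{2k}dt\Bigr)^r.
\]
By \cite[Theorems 4.11 and 5.9]{Tit}, for all real $t$ we have
\[
S_1(\tfrac12+it)=\zeta(\tfrac12+it)+O\bigl(N^{1/2}(1+|t|)^{-1}+1+(|t|/N)^{1/2}\bigr).
\]
Since $\varphi(0)=0$, it follows that
\begin{equation}\label{3-1}
\M|S_r|^{2k}\ll\Bigl(1+\frac1T\int_{-\infty}^\infty|\varphi(t/T)\zeta(\tfrac12+it)|^{2k}dt\Bigr)^r,
\end{equation}
which is $\ll L^{rk^2}$ by \eqref{1-2}.

For the lower bound we use the harmonic product
\[
S_1(s_1)S_{r-1}(s_2,\dots,s_r)=\sum_{j=1}^rS_r(s_2,\dots,s_j,s_1,s_{j+1},\dots,s_r)+\sum_{j=2}^rE_j,
\]
where $E_j=S_{r-1}(s_2,\dots,s_j+s_1,\dots,s_r)$. By the symmetry of the cube, for every $k>0$,
\begin{equation}\label{3-2}
\M|S_1|^{2k}\cdot\M|S_{r-1}|^{2k}\ll\M|S_r|^{2k}+\sum_{j=2}^r\M|E_j|^{2k}.
\end{equation}
Fix $t_1$ and apply the projection argument to $E_j$. One factor is now $\sum_{n\le N}n^{-1-it_1-it}$, which is $O(L)$ and has bounded mean square on every interval of length $T$. Hence
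\[
\M|E_j|^{2k}\ll L^{(r-2)k^2+\max(0,2k-2)}=o(L^{rk^2}).
\]
Now \eqref{1-2}, \eqref{3-2} and induction on $r$ give $\M|S_r|^{2k}\gg L^{rk^2}$. Theorem \ref{T-2-1} carries both bounds over to $\zeta_r$.

Under the Lindel\"of hypothesis, \eqref{3-1} gives $\M|S_r|^{2k}\ll T$ for all $k>\frac12$. The gradient of $S_r$ is $O(T^r)$. So if $|S_r|=Y\ge1$ at a point of the cube, then $|S_r|\ge Y/2$ on a subset of measure $\gg T^{-r^2}$. Thus $Y^{2k}\ll T^{r^2+r+1}$, and so $S_r\ll T^\ve$. Theorem \ref{T-2-1} completes the proof.
\end{proof}

\section{Integrals of random Euler products}\label{sec-4}

Let $\Lambda\ge1$, and let $\eta_j$ be real numbers with $\eta_j\ll1/\Lambda$ and $|\eta_j|\le\frac1{10}$. Put
\[
P_j(v)=\prod_{\log p\le\Lambda}\bigl(1-X_j(p)p^{-1/2-\eta_j-iv}\bigr)^{-1}.
\]
These are independent stationary processes. For $1\le\Lambda'\le\Lambda$ write $P_j=P_j'Q_j$, where $P_j'$ is the product over $\log p\le\Lambda'$. Expanding each Euler factor, we find for $0\le q,q'\le2$ that
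\[
\E|Q_j(v)|^{2q}|Q_j(v')|^{2q'}\asymp\exp\sum_{\Lambda'<\log p\le\Lambda}\frac{q^2+q'^2+2qq'\cos((v-v')\log p)}p .
\]
By the prime number theorem this gives
\begin{equation}\label{4-1}
\E|Q_j(v)Q_j(v')|^{2q}\ll(\Lambda/\Lambda')^{2q^2}\qquad\Bigl(\frac1{\Lambda'}\ll\frac1\Lambda+|v-v'|\ll1\Bigr).
\end{equation}
For fixed $C\ge0$ we also have
\begin{equation}\label{4-2}
\E\sup_{|v'-v|\le C/\Lambda}|Q_j(v')|^{2q}\asymp(\Lambda/\Lambda')^{q^2},
\end{equation}
because the subharmonic function $|Q_j|^{2q}$ is bounded by its means over discs of radius $1/(10\Lambda)$. The case $\Lambda'=1$ covers $P_j$ itself.

In this section $\rho_0=0$, and $\rho_1,\dots,\rho_n$ are any fixed non-negative numbers. Define
\begin{equation}\label{4-3}
I=\Lambda^{-\nu}\int_{\mathbb{R}^\nu}\prod_{j=1}^n|P_j(u_j-u_{j-1})|^2\prod_{j=1}^\nu\frac{du_j}{(\rho_j+\Lambda^{-1}+|u_j|)^2},
\end{equation}
where $u_0=0$, in two cases. In the \emph{open} case $\nu=n$. In the \emph{closed} case $\nu=n-1$ and $u_n=\rho_n=0$. Write $\kappa_k=\kappa_k(\rho_0,\dots,\rho_n)$. This number is unchanged when the sequence is reversed, and
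\begin{equation}\label{4-4}
\kappa_k(\rho_0,\dots,\rho_l)+\kappa_k(\rho_l,\dots,\rho_n)\le\kappa_k(\rho_0,\dots,\rho_n).
\end{equation}

\begin{prop}\label{P-4-1}
For $0<k\le\frac12$ we have $\E I^k\ll\Lambda^{2k\kappa_k}(\log2\Lambda)^\nu$ in both cases.
\end{prop}

\begin{proof}
Fix $C\ge1$. For $\bh\in\mathbb{Z}^\nu$, with $h_0=0$ and, in the closed case, $h_n=0$, put
\[
A(\bh)=\prod_{j=1}^\nu(1+\rho_j\Lambda+|h_j|)^{-2}\prod_{j=1}^n\ \sup_{|\Lambda v-h_j+h_{j-1}|\le C}|P_j(v)|^2 .
\]
Then $I\ll\sum_\bh A(\bh)$. Let $\|A\|_q=(\sum_\bh A(\bh)^q)^{1/q}$, which is non-increasing in $q$. We show by induction on $\nu$ that, for every $C$,
\begin{equation}\label{4-5}
\E\|A\|_q^k\ll\Lambda^{2k\kappa_k}(\log2\Lambda)^\nu\qquad(q>0,\ nq^2\ge\nu).
\end{equation}
The case $q=1$ is the assertion. If $\nu=0$, then either $n=0$ and $A=1$, or $n=1$ and \eqref{4-5} follows from \eqref{4-2}.

Let $\nu\ge1$. We may assume $q=\sqrt{\nu/n}$, so that $q>\frac12\ge k$. Put $\gamma=\sqrt{\nu n}-\nu$. This is $\gamma_k(n)$ in the closed case and $0$ in the open case, so $\gamma\le\kappa_k$. Also
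\[
\nu(1-2q)+nq^2=2q\gamma .
\]
Let $m(\bh)=\min_{1\le j\le\nu}(1+\rho_j\Lambda+|h_j|)$, and let $c$ be the least of $1$ and the positive $\rho_j$. By \eqref{4-2},
\[
\E\sum_{m(\bh)>c\Lambda}A(\bh)^q\ll\Lambda^{\nu(1-2q)+nq^2}=\Lambda^{2q\gamma}.
\]
So the $(k/q)$-th moment of this sum is $\ll\Lambda^{2k\kappa_k}$.

Divide the remaining $\bh$ into $O(\log2\Lambda)$ classes. In each class $H\le m(\bh)<2H$, with $1\le H\le\Lambda$, and the minimum is attained at a fixed index $l$. Then $\rho_l=0$ and $|h_l|<2H$. Put $\Lambda'=\Lambda/H$, $h_l'=0$, and $h_j'=[h_j/H]$ for $j\ne l$. Each $\bh'$ arises from $O(H^\nu)$ vectors $\bh$, and
\[
1+\rho_j\Lambda+|h_j|\gg H(1+\rho_j\Lambda'+|h_j'|)\qquad(1\le j\le\nu).
\]
Consequently
\[
A(\bh)\ll H^{-2\nu}A_1(h_1',\dots,h_{l-1}')\,A_2(h_{l+1}',\dots,h_\nu')\prod_{j=1}^n\ \sup_{|\Lambda v-h_j+h_{j-1}|\le C}|Q_j(v)|^2.
\]
Here $A_1$ and $A_2$ are formed like $A$, with $\Lambda'$ and $C+4$ in place of $\Lambda$ and $C$. The first is built from $P_1',\dots,P_l'$ and is closed. The second is built from $P_{l+1}',\dots,P_n'$ and is of the same type as $A$.

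Given the $P_j'$, the expectation of the sum of $A(\bh)^q$ over the class is $\ll H^{2q\gamma}\|A_1\|_q^q\|A_2\|_q^q$, by \eqref{4-2}. The independent sequences $A_1$ and $A_2$ have $\nu-1$ variables in total, and our $q$ satisfies the condition in \eqref{4-5} for each of them. By H\"older's inequality, induction and \eqref{4-4}, the $(k/q)$-th moment of the sum over the class is
\[
\ll H^{2k\gamma}(\Lambda')^{2k\kappa_k}(\log2\Lambda)^{\nu-1}\le\Lambda^{2k\kappa_k}(\log2\Lambda)^{\nu-1}.
\]
As $k/q\le1$, we may add these bounds, and \eqref{4-5} follows.
\end{proof}

\begin{prop}\label{P-4-2}
In the closed case, $\log I/\log\Lambda\to2\kappa_0$ in probability as $\Lambda\to\infty$. If all $\eta_j$ are positive and $\asymp1/\Lambda$, this remains true when the products $P_j$ are extended over $p\le x$, for any finite $x\ge e^\Lambda$.
\end{prop}

\begin{proof}
For $n\ge2$ and $0<q\le1$ put $v_j=u_j-u_{j-1}$ and
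\[
J(q)=\int_{[0,1]^{n-1}}w(\bu)\,d\bu,\qquad w(\bu)=\prod_{j=1}^n|P_j(v_j)|^{2q}.
\]
Let $U$ be $\log I$ or $\log J(q)$. A change of one variable $X_j(p)$ alters $U$ by $O(p^{-1/2-\eta_j})$. Hence the bounded differences inequality \cite{McD} gives
\begin{equation}\label{4-6}
\mathbb{P}(|U-\E U|>y)\le2\exp(-cy^2/\log\Lambda)
\end{equation}
with a constant $c>0$.

Let $q_0=\sqrt{(n-1)/n}$ and $q<q_0$, and choose $0<\delta<1$ with $q^2(1+\delta)\le q_0^2$. We have $\E J(q)\asymp\Lambda^{nq^2}$, and we claim that
\begin{equation}\label{4-7}
\E J(q)^{1+\delta}=\int\E\bigl(w(\bu)J(q)^\delta\bigr)d\bu\ll\Lambda^{nq^2(1+\delta)}(\log\Lambda)^n.
\end{equation}
Fix $\bu$. Divide the points $\bu'\in[0,1]^{n-1}$ into $O((\log\Lambda)^n)$ sets $\mathcal D$, on each of which $\Lambda^{-1}+|v_j'-v_j|\asymp\Lambda_j^{-1}$ for certain $\Lambda_j\in[1,\Lambda]$. Any $n-1$ of the $v_j'$ determine $\bu'$. Taking the geometric mean of the $n$ resulting bounds for the volume, we get $|\mathcal D|\ll\prod_j\Lambda_j^{-q_0^2}$.

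Split $P_j=P_j'Q_j$ at $\Lambda'=\Lambda_j$, and let $w_1$ be formed like $w$ from the $Q_j$. We estimate $P_j'(v_j)$ and $P_j'(v_j')$ by the supremum over an interval of length $O(1/\Lambda_j)$. Then \eqref{4-2}, H\"older's inequality and \eqref{4-1} give
\begin{align*}
\E\,w(\bu)\Bigl(\int_{\mathcal D}w\Bigr)^\delta
&\ll\prod_j\Lambda_j^{q^2(1+\delta)^2}\cdot\bigl(\E w_1(\bu)\bigr)^{1-\delta}\Bigl(\int_{\mathcal D}\E\,w_1(\bu)w_1(\bu')\,d\bu'\Bigr)^\delta\\
&\ll\Lambda^{nq^2(1+\delta)}\prod_j\Lambda_j^{\delta(q^2(1+\delta)-q_0^2)}\le\Lambda^{nq^2(1+\delta)}.
\end{align*}
Summation over $\mathcal D$ proves \eqref{4-7}.

By \eqref{4-7} and H\"older's inequality, $J(q)\ge\frac12\E J(q)$ with probability $\gg(\log\Lambda)^{-n/\delta}$. Together with \eqref{4-6} and Jensen's inequality, this shows that
\[
\E\log J(q)=(nq^2+o(1))\log\Lambda\qquad(0<q<q_0).
\]
Now $\E\log J(q)$ is convex in $q$. Comparing it with chords whose end points approach $q_0$ from the left, we obtain $\E\log J(1)\ge(2nq_0-nq_0^2-o(1))\log\Lambda$, that is,
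\begin{equation}\label{4-8}
\E\log\bigl(\Lambda^{1-n}J(1)\bigr)\ge(2\gamma_0(n)-o(1))\log\Lambda .
\end{equation}
This also holds for $n=1$, where $J(1)=|P_1(0)|^2$ and the left-hand side is $0$.

Take indices $0=j_0<\dots<j_m=n$ which attain the maximum $\kappa_0$. In \eqref{4-3} restrict $u_{j_1},\dots,u_{j_{m-1}}$ to $[0,1/\Lambda]$, and the other variables to $[0,1]$. Then $I$ is $\gg$ the average, over the former variables, of a product of $m$ integrals. By stationarity, the $l$-th of these is distributed like $\Lambda^{1-n}J(1)$ with $n$ replaced by $j_l-j_{l-1}$. So Jensen's inequality and \eqref{4-8} give $\E\log I\ge(2\kappa_0-o(1))\log\Lambda$, and \eqref{4-6} yields the lower bound. The upper bound follows from Proposition \ref{P-4-1} and Markov's inequality, on letting $k\to0$.

Finally, suppose that the products are extended. Since $\sum_{\log p>\Lambda}p^{-1-2\eta_j}\ll1$, inequality \eqref{4-6} remains valid, and the conditional expectation of the new $I$ is $\ll$ the old $I$. The logarithm of each new Euler factor has mean zero, so $\E\log I$ does not decrease, by Jensen's inequality. Hence both bounds persist.
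\end{proof}

\section{Two lemmas on the torus}\label{sec-5}

We regard a function $F$ of finitely many $X_j(p)$ as a function of the angles $\theta_{j,p}$. We write $\nabla^mF$ for the array of all its partial derivatives of order $m$, indexed by ordered $m$-tuples, and $|\nabla^mF|$ for the Euclidean norm of this array. Here $\|F\|_q=(\E|F|^q)^{1/q}$. Call a polynomial \emph{admissible} if it has the form
\[
\sum_{n_1,\dots,n_r\le N}a(\bn)\prod_jX_j(n_j)n_j^{-1/2},\qquad|a(\bn)|\le1.
\]

\begin{lemma}\label{L-5-1}
Fix $\ve,A>0$. Let $\Phi$ be a smooth function of the $X_j(p)$ with $\log p\le L^{1-\ve}$, such that $|\Phi|\le1$ and $|\nabla^m\Phi|\ll_mL^{m\ve/10}$ for all $m$. Then there is a polynomial $\tilde\Phi$, involving only rationals with numerator and denominator at most $\exp(L^{1-\ve/4})$, such that
\[
\|F(\Phi-\tilde\Phi)\|_2\ll L^{-A}
\]
for every admissible $F$, including $F=1$.
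\end{lemma}

\begin{proof}
Let $\mathcal H_\tau$ be the heat operator, which multiplies the character $e^{i\mathbf l\cdot\theta}$ by $e^{-\tau|\mathbf l|^2}$. It does not increase the supremum norm. By Weissler's hypercontractive inequality \cite{Wei}, which extends to products of circles by Minkowski's inequality, $\|\mathcal H_\tau f\|_q\le\|f\|_2$ for $q\le1+e^{2\tau}$. Also, for $l\in\mathbb{N}$ the inequality $d_l(n)^2\le d_{l^2}(n)$ for divisor functions gives
\begin{equation}\label{5-1}
\|F\|_{2l}\le\prod_{p\le N}(1-1/p)^{-rl/2}\le L^{rl}.
\end{equation}

Put $\tau=L^{-\ve/4}$ and $\Phi_1=\Phi-(1-\mathcal H_{2\tau})^m\Phi$. By Parseval's identity,
\[
\|\Phi-\Phi_1\|_2\le(2\tau)^m\sup|\nabla^{2m}\Phi|\ll L^{-m\ve/20}.
\]
Since $|\Phi-\Phi_1|\le2^m$, we get $\|\Phi-\Phi_1\|_4\ll L^{-m\ve/40}$. By \eqref{5-1}, a large fixed $m$ gives $\|F(\Phi-\Phi_1)\|_2\ll L^{-A}$.

Let $\tilde\Phi$ be the part of the Fourier series of $\Phi_1$ with $|\mathbf l|^2\le\tau^{-3}$. As $\sum|l_{j,p}|\le|\mathbf l|^2$, it has the required form. We have $\Phi_1=\mathcal H_\tau\mathcal H_\tau\Psi$ with $|\Psi|\le2^m$, and so $\|\Phi_1-\tilde\Phi\|_{2+2\tau}\le2^m\exp(-\tau^{-2})$. By H\"older's inequality and \eqref{5-1},
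\[
\|F(\Phi_1-\tilde\Phi)\|_2\le\|F\|_{2+2/\tau}\|\Phi_1-\tilde\Phi\|_{2+2\tau}\ll L^{2r/\tau}\exp(-\tau^{-2})\ll L^{-A}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L-5-2}
Let $D\ge4$ be an integer, and let $F$ be a polynomial whose characters $e^{i\mathbf l\cdot\theta}$ all satisfy $\sum|l_{j,p}|\le D$. Then for every $m\ge1$,
\[
\mathbb{P}\bigl(|\nabla^mF|>D^{3m}|F|\bigr)\ll_mD^{-1/4}.
\]
\end{lemma}

\begin{proof}
A non-zero trigonometric polynomial $f(y)$ of degree at most $D$ satisfies $|f'/f|\le D+\sum_z|e^{iy}-z|^{-1}$, with at most $2D$ complex numbers $z$. So the mean of $|f'/f|^{1/2}$ is $O(D)$, and $|f'|>D^{5/2}|f|$ on a set of measure $O(D^{-1/4})$.

For a vector $\omega$ of signs let $\partial_\omega=\sum\omega_{j,p}\,\partial/\partial\theta_{j,p}$. Apply the above to $f(y)=F(\theta+y\omega)$ and average over $\theta$. We get $|\partial_\omega F|\le D^{5/2}|F|$ with probability $1-O(D^{-1/4})$. The derivatives of $F$ also satisfy the hypothesis, so for any $\omega^1,\dots,\omega^m$,
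\[
\mathbb{P}\bigl(|\partial_{\omega^1}\cdots\partial_{\omega^m}F|>D^{5m/2}|F|\bigr)\ll_mD^{-1/4}.
\]
Now choose all the signs independently at random. For fixed $\theta$, the multilinear form $\partial_{\omega^1}\cdots\partial_{\omega^m}F$ has mean square $|\nabla^mF|^2$, and fourth moment at most $3^m|\nabla^mF|^4$ by Khintchine's inequality. So its modulus is at least $\frac12|\nabla^mF|$ with probability $\gg_m1$. Fubini's theorem completes the proof.
\end{proof}

\section{The second approximation theorem}\label{sec-6}

The sum $S_r$ is too long for \eqref{2-1} to apply after multiplication by $\tilde\Phi$. We shorten it by means of the functional equation.

From now on $(\sigma_1,\dots,\sigma_r)$ is critical, $\Delta=L^{-2r}$, and $\ve$ is the reciprocal of a large fixed integer. Let $0\le a\le b\le r$, $d=b-a$ and $\alpha<\beta$. Put
\[
W(y_1,\dots,y_d)=\prod_{j=0}^de^{-\rho_{a+j}(y_{j+1}-y_j)}\qquad(y_0=\alpha,\ y_{d+1}=\beta)
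\]
on the simplex $\alpha<y_1<\dots<y_d\le\beta$, and $W=0$ elsewhere. Define
\[
S_{a,b}(\alpha,\beta)=\sum_{\bn\in\mathbb{N}^d}W(\log\bn)\prod_{j=1}^dn_j^{-1/2-it_{a+j}},
\]
which means $e^{-\rho_a(\beta-\alpha)}$ if $d=0$. Since $\sigma_j=\frac12+\rho_{j-1}-\rho_j$, we have $S_r=S_{0,r}(-1,\log N)$. For $\alpha<\beta<\beta'$,
\begin{equation}\label{6-1}
S_{a,b}(\alpha,\beta')=\sum_{c=a}^bS_{a,c}(\alpha,\beta)S_{c,b}(\beta,\beta').
\end{equation}
When a single $S_{a,b}$ is considered, we renumber so that its parameters are $\rho_0,\dots,\rho_d$ and $t_1,\dots,t_d$. Then $\rho_0$ need not vanish.

Suppose $L^\ve\le\alpha<\beta\le L$, and let $\mathbf c\in\mathbb{R}^d$ be bounded. Let $\operatorname{osc}(\bn)$ be the oscillation of $W$ on the cube with centre $\log\bn+\mathbf c$ and side $2\Delta$. It is $O(\Delta)$ unless the cube meets a face of the simplex. In the relevant range, the sum of $1/n$ over $\log n$ in an interval of length $O(\Delta)$ is $O(\Delta)$. Therefore
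\begin{equation}\label{6-2}
\sum_\bn\frac{\operatorname{osc}(\bn)^2}{n_1\cdots n_d}\ll\Delta L^d\ll1 .
\end{equation}

Divide $[T,2T]$ into $\lceil T^{1/3}\rceil$ equal intervals, and let $T_j$ be the left end point of the one containing $t_j$. Products of these intervals will be called \emph{small cubes}. As usual, $\chi(s)=\zeta(s)/\zeta(1-s)$.

\begin{theorem}\label{T-6-1}
For $L/2\le\alpha<\beta\le L-L^\ve$ we have
\begin{align*}
S_{a,b}(\alpha,\beta)={}&\prod_{j=1}^d\chi(\tfrac12+it_j)\\
&\times\sum_{\bm\in\mathbb{N}^d}W\Bigl(\log\frac{T_1}{2\pi m_1},\dots,\log\frac{T_d}{2\pi m_d}\Bigr)\prod_{j=1}^dm_j^{-1/2+it_j}+E,
\end{align*}
where $\M|E|^2\ll1$.
\end{theorem}

\begin{proof}
In $W(\log\bn)$, round each $\log n_j$ up to a multiple of $\Delta$. By \eqref{2-1} and \eqref{6-2}, the error has bounded mean square. The new sum is $\sum_{\mathbf l}W(\Delta\mathbf l)\prod_jY_j(l_j)$. It has $L^{O(1)}$ terms, and $Y_j(l)$ is the sum of $n^{-1/2-it_j}$ over $\Delta(l-1)<\log n\le\Delta l$.

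For $2\pi xy=t$ and $x,y\ge1$, the approximate functional equation \cite[Theorem 4.13]{Tit} reads
\[
\zeta(\tfrac12+it)=\sum_{n\le x}n^{-1/2-it}+\chi(\tfrac12+it)\sum_{m\le y}m^{-1/2+it}+O(x^{-1/2}\log t+y^{-1/2}).
\]
Apply it with $x=e^{\Delta(l-1)}$ and $x=e^{\Delta l}$, and subtract. Here $\exp(L^\ve)\ll y\ll T^{1/2}$. Replacing $t_j$ by $T_j$ in the limits of summation costs $O(y^{-1/2}(1+yT^{-1/3}))$. Hence
\[
Y_j(l)=\chi(\tfrac12+it_j)\sum_{\Delta(l-1)<\log(T_j/2\pi m)\le\Delta l}m^{-1/2+it_j}+O(\exp(-L^\ve/2)).
\]
The factors $Y_j(l_j)$ depend on different variables and have bounded mean squares, so the total contribution of these errors is negligible. Finally we undo the rounding, applying \eqref{2-1} on each small cube and \eqref{6-2} to the reflected weight $W(L-y_d,\dots,L-y_1)$.
\end{proof}

\section{The upper bound}\label{sec-7}

In this section $0<k\le\frac12$.

\begin{lemma}\label{L-7-1}
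Let $\alpha\ge L^{2\ve}$ and $2\alpha\le\beta\le\min(\alpha L^\ve,L/2)$. Let $\mathbf c$ be bounded, and put
\[
F=\sum_\bn W(\log\bn+\mathbf c)\prod_{j=1}^dX_j(n_j)n_j^{-1/2}.
\]
Then the mean of $|F(\bt)|^{2k}$ over any small cube is $\ll L^{2k\kappa+O(\ve)}$, where $\kappa=\kappa_k(\rho_0,\dots,\rho_d)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\alpha L^{-\ve}$, so that $L^\ve\le\Lambda\le L^{1-\ve}$, and call $p$ \emph{small} if $\log p\le\Lambda$. For $\bh\in[0,\Delta]^d$ define
\begin{align*}
g(\by)&=\sum_\bm W(\log\bm+\by+\mathbf c)\prod_jX_j(m_j)m_j^{-1/2},\\
F_\bh&=\sum_\bn g(\log\bn+\bh)\prod_jX_j(n_j)n_j^{-1/2}.
\end{align*}
Here the $m_j$ have only small prime factors, while the $n_j$ exceed $1$ and have no small prime factor. By Rankin's method, the sum of $1/m$ over such $m\gg e^\alpha$ is $\ll\Lambda\exp(-L^\ve)$. With \eqref{6-2} this gives $\E|F-F_\bh|^2\ll1$.

Given the $X_j(p)$ for small $p$, the conditional expectation of $|F_\bh|^2$ is $\sum_\bn|g(\log\bn+\bh)|^2/\prod n_j$. By Brun's sieve, the sum of $1/n$ over our $n$ with $y-\Delta\le\log n\le y$ is $O(\Delta/\Lambda)$. Averaging over $\bh$, we see that every function $\Phi$ of the small primes with $|\Phi|\le1$ satisfies
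\begin{equation}\label{7-1}
\E|F\Phi|^2\ll1+\E Z|\Phi|^2,\qquad Z=\Lambda^{-d}\int_{\mathbb{R}^d}|g(\by)|^2d\by.
\end{equation}

Next we estimate $Z$. Let $\hat W(\mathbf v)=\int W(\by)e^{i\mathbf v\cdot\by}d\by$, and take $\eta_j=0$ in the definition of $P_j$. Plancherel's theorem gives
\begin{equation}\label{7-2}
Z=(2\pi\Lambda)^{-d}\int_{\mathbb{R}^d}\prod_j|P_j(v_j)|^2\,|\hat W(\mathbf v)|^2d\mathbf v .
\end{equation}
Write $v_j=u_j-u_{j-1}$, and $z_j=-\rho_j-iu_j$ for $0\le j\le d$. Up to a factor of modulus one, $\hat W(\mathbf v)$ is the value at $\beta-\alpha$ of the convolution of the functions $e^{z_jy}$ on $y>0$. That value is
\[
\frac1{2\pi i}\oint\frac{e^{z(\beta-\alpha)}\,dz}{(z-z_0)\cdots(z-z_d)}.
\]
Integrating over the boundary of the union of the discs $|z-z_l|\le1/\beta$, we get
\[
\hat W(\mathbf v)\ll\sum_{l=0}^de^{-\rho_l(\beta-\alpha)}\prod_{j\ne l}\bigl(\beta^{-1}+|z_j-z_l|\bigr)^{-1}.
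\]
A term with $\rho_l>0$ contributes to $Z$ a quantity with expectation $\ll e^{-2\rho_l\alpha}\beta^d\ll1$. If $\rho_l=0$, normalize the $u_j$ by $u_l=0$, and recall that $\beta\le\Lambda L^{2\ve}$. The contribution is then $\ll L^{O(\ve)}I'I''$, where $I'$ and $I''$ are independent open integrals \eqref{4-3}. They belong to $(\rho_l,\dots,\rho_d)$ and, after a change of the signs of $u_0,\dots,u_{l-1}$, to $(\rho_l,\dots,\rho_0)$. Proposition \ref{P-4-1} and \eqref{4-4} yield
\begin{equation}\label{7-3}
\E Z^k\ll L^{2k\kappa+O(\ve)}.
\end{equation}

For $Y\ge1$ take $\Phi=(1+Z/Y^2)^{-1}$. By \eqref{7-2}, a partial derivative of $Z$ of order $m$ is $\ll_mZ\prod p^{-1/2}$, the product being over the distinct pairs $(j,p)$ involved. Hence $|\nabla^m\Phi|^2\ll_m(\log L)^m$. Let $\tilde\Phi$ be given by Lemma \ref{L-5-1} with $A=r$. If $|F(\bt)|>Y$, then
\[
|1-\tilde\Phi(\bt)|\ge\tfrac12\qquad\text{or}\qquad|F(\bt)\tilde\Phi(\bt)|\ge\tfrac12Y.
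\]
The frequencies of $1-\tilde\Phi$ and of $F\tilde\Phi$ are at least $T^{-1/2-o(1)}$ apart, so \eqref{2-1} applies on a small cube. By \eqref{7-1}, the proportion of the cube on which $|F(\bt)|>Y$ is therefore
\begin{align*}
&\ll\E(1-\Phi)^2+Y^{-2}(1+\E Z\Phi^2)+L^{-r}\\
&\ll\E\min(1,Z/Y^2)+Y^{-2}+L^{-r}\ll Y^{-2k}(1+\E Z^k)+L^{-r}.
\end{align*}
We multiply this by $Y^{2k}$, sum over the powers of two $Y\le L^r$, and use \eqref{7-3}. The points with $|F(\bt)|>L^r$ contribute $O(1)$, since the mean square of $F(\bt)$ is $O(L^r)$. The lemma follows.
\end{proof}

\begin{prop}\label{P-7-2}
For $\alpha=-1$ and for $\alpha=L^{2\ve}$ we have
\[
\M|S_{a,b}(\alpha,\log N)|^{2k}\ll L^{2k\kappa_k(\rho_a,\dots,\rho_b)+O(\ve)}.
\]
In particular, $\M|S_r|^{2k}\le L^{2k\kappa_k(\rho_0,\dots,\rho_r)+o(1)}$.
\end{prop}

\begin{proof}
Divide the interval at the points
\[
L^{2\ve},\ L^{3\ve},\ \dots,\ L^{1-\ve},\ L/2,\ L-L^{1-\ve},\ \dots,\ L-L^{3\ve},\ L-L^{2\ve}.
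\]
By \eqref{6-1}, our sum becomes a sum of $O(1)$ products. In each product the factors depend on disjoint sets of variables, and all but at most $r$ of them are constants not exceeding $1$. By \eqref{4-4}, it suffices to prove the corresponding bound for each subinterval.

For $(-1,L^{2\ve}]$ and $(L-L^{2\ve},\log N]$, the mean square is $\ll L^{O(\ve)}$ by \eqref{2-1}. For the other subintervals to the left of $L/2$ we use Lemma \ref{L-7-1}. For the other subintervals $(\alpha,\beta]$ we use Theorem \ref{T-6-1}. Take complex conjugates and reverse the order of the variables. On each small cube the sum over $\bm$ then has the form treated in Lemma \ref{L-7-1}, for the interval $(L-\beta,L-\alpha]$, with the $\rho_j$ reversed and with the shifts $\log(2\pi T/T_j)$. Terms on the faces of the simplex are covered by \eqref{6-2}. Since $|\chi(\frac12+it)|=1$, the proof is complete.
\end{proof}

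\section{Proof of Theorem \ref{T-2}}\label{sec-8}

Let $r\ge2$ and $\kappa=\kappa_0(\rho_0,\dots,\rho_r)$, so that $\kappa>0$. Put
\[
\Lambda=L^{1-2\ve},\qquad\eta=1/\Lambda,\qquad x=\exp(L^{1-\ve}),\qquad D=\lceil(\log L)^2\rceil.
\]
Let $\sum^*$ denote summation over integers with no prime factor exceeding $x$. Define
\[
G=\sideset{}{^*}\sum_{n_1<\dots<n_r}\ \prod_jX_j(n_j)n_j^{-\sigma_j-\eta},
\]
and let $F$ be the part of $G$ in which the number $\Omega$ of prime factors of $n_1\cdots n_r$, counted with multiplicity, is at most $D$. Then $F$ is admissible, and it involves only integers up to $x^D=T^{o(1)}$. We have $\sum^*(3/2)^\Omega/(n_1\cdots n_r)\ll L^{2r}$ and $x^{-\eta}=\exp(-L^\ve)$. With \eqref{2-1}, these facts give
\begin{equation}\label{8-1}
\E|\nabla^r(G-F)|^2=o(1),\qquad\M|S_r(\bs+\eta)-F(\bt)|^2=o(1),
\end{equation}
where $\bs+z=(s_1+z,\dots,s_r+z)$.

\begin{lemma}\label{L-8-1}
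We have $|F|\ge\Lambda^{\kappa-o(1)}$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-5-2} and \eqref{8-1}, it is enough to prove this for $|\nabla^rG|$. Let $V(\by)=\prod_{j=1}^{r-1}e^{-\rho_j(y_{j+1}-y_j)}$ for $y_1<\dots<y_r$, and $V=0$ elsewhere. Put
\[
g(\by)=\sideset{}{^*}\sum_\bm V(\log\bm+\by)\prod_jX_j(m_j)m_j^{-1/2-\eta}.
\]
For primes $e^\Lambda<p_j\le x$, the derivative of $G$ with respect to $\theta_{1,p_1},\dots,\theta_{r,p_r}$ is
\[
i^r\prod_jX_j(p_j)p_j^{-1/2-\eta}\cdot\bigl(g(\log\mathbf p)+E_{\mathbf p}\bigr).
\]
Here $E_{\mathbf p}$ comes from the terms with $p_j^2\mid n_j$ for some $j$, and $\E|E_{\mathbf p}|^2\ll L^re^{-\Lambda}$. For $\bh\in[0,\Delta]^r$, the argument for \eqref{6-2}, applied to the sum over $\mathbf p$ for each fixed $\bm$, gives
\[
\E\sum_{\mathbf p}\frac{|g(\log\mathbf p+\bh)-g(\log\mathbf p)|^2}{p_1\cdots p_r}\ll\Delta L^{2r}=1.
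\]
By the prime number theorem, $\sum_{y-\Delta\le\log p\le y}1/p\gg\Delta/y$ for $y\ge2\Lambda$. Averaging over $\bh$, we obtain
\[
|\nabla^rG|^2+\mathcal E\gg\int_{[2\Lambda,\log x]^r}|g(\by)|^2\prod_j\frac{e^{-2\eta y_j}}{y_j}\,dy_j,
\]
where $\mathcal E\ge0$ and $\E\mathcal E\ll1$.

The function $g$ depends only on the differences $w_j=y_{j+1}-y_j$. Fix a small $\delta>0$ and put $K=\delta\log L$. Restricting the integral to $|w_j|\le K\Lambda$ and $rK\Lambda\le y_1\le(rK+1)\Lambda$, we get
\begin{equation}\label{8-2}
|\nabla^rG|^2+\mathcal E\gg L^{-O(\delta)}\Lambda^{1-r}\int_{[-K\Lambda,K\Lambda]^{r-1}}|g|^2d\mathbf w .
\end{equation}

For $\xi\in\{\eta/8,\eta/4,3\eta/8\}^{r-1}$ let
\[
B(\xi)=\Lambda^{1-r}\int_{\mathbb{R}^{r-1}}|g|^2e^{-2\xi\cdot\mathbf w}d\mathbf w .
\]
With $z_j=\xi_j+iu_j$ and $z_0=z_r=0$, we have
\[
\int_{\mathbb{R}^{r-1}}g\,e^{-\mathbf z\cdot\mathbf w}d\mathbf w=\prod_{j=1}^{r-1}\frac1{\rho_j+z_j}\ \prod_{j=1}^r\prod_{p\le x}\bigl(1-X_j(p)p^{-1/2-\eta-z_j+z_{j-1}}\bigr)^{-1}.
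\]
So, by Plancherel's theorem, $B(\xi)$ has the order of a closed integral \eqref{4-3} with products over $p\le x$ and with $\eta_j=\eta+\xi_j-\xi_{j-1}\in[\eta/2,3\eta/2]$. By Proposition \ref{P-4-2}, with probability $1-o(1)$ all the $B(\xi)$ are $\Lambda^{2\kappa+o(1)}$.

Take $\xi^0=(\eta/4,\dots,\eta/4)$. The part of $B(\xi^0)$ with $\pm w_j>K\Lambda$ is at most $e^{-K/4}B(\xi)$, where $\xi$ arises from $\xi^0$ by adding $\mp\eta/8$ to the $j$-th coordinate. Since $e^{-K/4}=L^{-\delta/4}$, these parts are $o(B(\xi^0))$. On the remaining part $e^{-2\xi^0\cdot\mathbf w}\le L^{O(\delta)}$. Hence the right-hand side of \eqref{8-2} is at least $\Lambda^{2\kappa}L^{-O(\delta)}$ with probability $1-o(1)$. As $\kappa>0$, the term $\mathcal E$ is negligible. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

To pass from $F$ to $F(\bt)$, we construct a mollifier for $F$.

\begin{lemma}\label{L-8-2}
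Let $Y=\Lambda^{\kappa-\ve}$. Then $|F(\bt)|\ge Y$ for almost all $\bt$.
\end{lemma}

\begin{proof}
Put $\mu=L^{-\ve/10}$ and
\[
Z=Y^2+\sum_{m=0}^\infty\mu^{2m}|\nabla^mF|^2,\qquad\Phi=\frac{Y\overline F}Z.
\]
The series converges with all its derivatives, because $\mu D<1$. We have $Z=|\mathbf F|^2$ for the vector-valued function $\mathbf F=(Y,F,\mu\nabla F,\mu^2\nabla^2F,\dots)$, and $|\nabla^m\mathbf F|\le\mu^{-m}|\mathbf F|$. By Leibniz's rule $|\nabla^mZ|\le2^m\mu^{-m}Z$, and hence $|\nabla^m\Phi|\ll_m\mu^{-m}$. Also $|\Phi|\le1$. Let $\tilde\Phi$ be given by Lemma \ref{L-5-1} with $A=1$.

Since $\E|\nabla^mF|^2\ll D^{2m}L^r$ uniformly in $m$, the terms of $Z$ with $m>10r/\ve$ have total expectation $o(1)$. By Lemma \ref{L-5-2}, the terms with $1\le m\le10r/\ve$ are $o(|F|^2)$ with probability $1-o(1)$. By Lemma \ref{L-8-1} the same is true of $Y^2$. Thus $F\Phi/Y=|F|^2/Z\to1$ and $\Phi\to0$ in probability. Both quantities are bounded, so the convergence holds in mean square. By Lemma \ref{L-5-1} and \eqref{2-1},
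\[
\M|1-F(\bt)\tilde\Phi(\bt)/Y|^2=o(1),\qquad\M|\tilde\Phi(\bt)|^2=o(1).
\]
Therefore, for almost all $\bt$, we have both $|F(\bt)\tilde\Phi(\bt)|\ge Y/2$ and $|\tilde\Phi(\bt)|\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
Let $U(\bt)=\log^+|S_r(\bs)|$, so that $0\le U\ll L$ on $\mathbb{R}^r$. The function $S_r(\bs+z)$ is bounded and holomorphic for $\Re z\ge0$. Hence
\[
\log^+|S_r(\bs+\eta)|\le\frac1\pi\int_{-\infty}^\infty U(t_1+v,\dots,t_r+v)\frac{\eta\,dv}{\eta^2+v^2}.
\]
A shift by $v$ changes $\M U$ by $O(L\min(1,|v|/T))$. Thus the mean of the right-hand side is $\M U+o(1)$. By \eqref{8-1} and Lemma \ref{L-8-2}, the mean of the left-hand side is at least $(1-o(1))\log Y$. Since $\ve$ is arbitrary,
\begin{equation}\label{8-3}
\M U\ge(\kappa-o(1))\log L .
\end{equation}

On the other hand, $\kappa_k(\rho_0,\dots,\rho_r)\le\kappa+rk/2$. So Jensen's inequality and Proposition \ref{P-7-2} give
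\[
\M\max(U-\kappa\log L,0)\le\frac1{2k}\log\bigl(1+L^{-2k\kappa}\M|S_r|^{2k}\bigr)\le\Bigl(\frac{rk}2+o(1)\Bigr)\log L
\]
for every $0<k\le\frac12$. Letting $k\to0$ and using \eqref{8-3}, we obtain $\M|U-\kappa\log L|=o(\log L)$. As $\kappa>0$, this shows that $|S_r(\bs)|=L^{\kappa+o(1)}$ for almost all $\bt$. By \eqref{2-3} the same holds for $\zeta_r(\bs)$.
\end{proof}

\section{Proof of Theorem \ref{T-3}}\label{sec-9}

\begin{proof}[Proof of Theorem \ref{T-3}]
By \eqref{2-3} we may replace $\zeta_r$ by $S_r$. The upper bound is Proposition \ref{P-7-2}. We prove the lower bound by induction on $r$, the case $r=1$ being \eqref{1-2}.

Let $r\ge2$. If the maximum defining $\lambda_r(k)$ is attained with $a=0$, then $\lambda_r(k)=\lambda_r(0)$, and the bound follows from Theorem \ref{T-2}. Otherwise
\begin{equation}\label{9-1}
\lambda_r(k)=\frac k2+\lambda_{r-1}(k)\ge k+\lambda_{r-2}(k),
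\end{equation}
and by induction the left-hand side of \eqref{3-2} is at least $L^{2k\lambda_r(k)-o(1)}$.

It remains to estimate $E_j$ for $2\le j\le r$. In this sum the index $n_j$ carries the exponent $s_1+s_j$, whose real part is $1$. So the terms with $\log n_j>L^{2\ve}$ have mean square $o(1)$, by \eqref{2-1}. The other terms can be written as
\[
\sum_{c=j}^rE_{j,c}(t_1,\dots,t_c)\,S_{c,r}(L^{2\ve},\log N),
\]
where $E_{j,c}$ involves only integers up to $\exp(L^{2\ve})$, so that $\M|E_{j,c}|^2\ll L^{O(\ve)}$. The two factors depend on disjoint sets of variables, and $r-c\le r-2$. Proposition \ref{P-7-2} therefore gives
\[
\M|E_j|^{2k}\ll L^{2k\lambda_{r-2}(k)+O(\ve)}.
\]
By \eqref{9-1} this is negligible in \eqref{3-2} when $\ve$ is small. Hence $\M|S_r|^{2k}\ge L^{2k\lambda_r(k)-o(1)}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AET} S. Akiyama, S. Egami and Y. Tanigawa, Analytic continuation of multiple zeta-functions and their values at non-positive integers, Acta Arith. \textbf{98} (2001), 107--116.

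\bibitem{ABBRS} L.-P. Arguin, D. Belius, P. Bourgade, M. Radziwi{\l}{\l} and K. Soundararajan, Maximum of the Riemann zeta function on a short interval of the critical line, Comm. Pure Appl. Math. \textbf{72} (2019), 500--535.

\bibitem{AOR} L.-P. Arguin, F. Ouimet and M. Radziwi{\l}{\l}, Moments of the Riemann zeta function on short intervals of the critical line, Ann. Probab. \textbf{49} (2021), 3106--3141.

\bibitem{Banks} W. D. Banks, The Alp\"oge--Claude proof of the Riemann hypothesis, preprint, arXiv:2612.09198.

\bibitem{Baz} L. Bazzi, Polylogarithmic independence can fool DNF formulas, SIAM J. Comput. \textbf{38} (2009), 2220--2272.

\bibitem{Endo} K. Endo, Value-distribution of Euler--Zagier type multiple zeta-functions with identical arguments on the critical line, preprint, arXiv:2610.32242.

\bibitem{FHK} Y. V. Fyodorov, G. A. Hiary and J. P. Keating, Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function, Phys. Rev. Lett. \textbf{108} (2012), 170601.

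\bibitem{Ger} M. Gerspach, Low pseudomoments of the Riemann zeta function and its powers, Int. Math. Res. Not. (2022), arXiv:1909.10224.

\bibitem{Har1} A. J. Harper, Sharp conditional bounds for moments of the Riemann zeta function, preprint, arXiv:1305.4618.

\bibitem{Har2} \bysame, Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos, Forum Math. Pi \textbf{8} (2020), e1.

\bibitem{Har3} \bysame, The typical size of character and zeta sums is $o(\sqrt x)$, preprint, arXiv:2301.04390.

\bibitem{HRS} W. Heap, M. Radziwi{\l}{\l} and K. Soundararajan, Sharp upper bounds for fractional moments of the Riemann zeta function, Quart. J. Math. \textbf{70} (2019), 1387--1396.

\bibitem{HS} W. Heap and K. Soundararajan, Lower bounds for moments of zeta and $L$-functions revisited, Mathematika \textbf{68} (2022), 1--14.

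\bibitem{IKM} S. Ikeda, I. Kiuchi and K. Matsuoka, Power moments for the double zeta-function, Kumamoto J. Math. \textbf{29} (2016), 1--33.

\bibitem{IMN} S. Ikeda, K. Matsuoka and Y. Nagata, On certain mean values of the double zeta-function, Nagoya Math. J. \textbf{217} (2015), 161--190.

\bibitem{Kah} J.-P. Kahane, Sur le chaos multiplicatif, Ann. Sci. Math. Qu\'ebec \textbf{9} (1985), 105--150.

\bibitem{Kane} D. M. Kane, A small PRG for polynomial threshold functions of Gaussians, In: Proc. 52nd IEEE Symposium on Foundations of Computer Science, 2011, pp.~257--266.

\bibitem{Kiu} I. Kiuchi, The fourth power moment of the double zeta-function, Publ. Inst. Math. (Beograd) \textbf{100(114)} (2016), 229--241.

\bibitem{KTZ} I. Kiuchi, Y. Tanigawa and W. Zhai, Analytic properties of double zeta-functions, Indag. Math. \textbf{21} (2011), 16--29.

\bibitem{LRV} H. Lacoin, R. Rhodes and V. Vargas, Complex Gaussian multiplicative chaos, Comm. Math. Phys. \textbf{337} (2015), 569--632.

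\bibitem{MT} K. Matsumoto and H. Tsumura, Mean value theorems for the double zeta-function, J. Math. Soc. Japan \textbf{67} (2015), 383--406.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, In: Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, pp.~148--188.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Ono} T. Onozuka, Lower-order terms in mean-square formulas for the Euler--Zagier double zeta-function and regularized multiple zeta values, preprint, arXiv:2609.23413.

\bibitem{Tit} E. C. Titchmarsh, The Theory of the Riemann Zeta-function, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Wei} F. B. Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle, J. Funct. Anal. \textbf{37} (1980), 218--234.

\end{thebibliography}

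\end{document}
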